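# The Sphere Packing Bound and the Reliability of Relay Channels Near Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reliability function of discrete memoryless relay channels is studied at rates close to the capacity $C$. When the source–relay link has capacity to spare, the reliability function is shown to equal the sphere packing exponent of the channel from both transmitters to the destination. When that link is a bottleneck, cut-set bounds can fail even in order of magnitude. For degraded relay channels with orthogonal receiver components, the reliability function at rate $C-\Delta$ is of order $\Delta^2\beta(\Delta)$ for an explicit single-letter function $\beta$. This order is $\Delta^3$ for a cascade of two noisy channels of equal capacity, and $\Delta^{5/2}$ on an open set of channels. At any fixed error probability, the corresponding back-offs from $nC$ are of order $n^{2/3}(\ln n)^{1/3}$ and $n^{3/5}(\ln n)^{2/5}$, rather than $\sqrt n$.

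## I. Introduction

Most upper bounds on the reliability of a network cut the network in two, let the nodes on each side cooperate, and invoke a bound for the resulting point-to-point channel. At high rates the point-to-point bounds are well understood. The sphere packing bound (SPB) of Shannon, Gallager, and Berlekamp [2] meets the random coding bound [3] above the critical rate. Augustin [4] sketched, and Nakiboğlu [1] proved, that the SPB remains valid with feedback. The earlier feedback bound of Haroutunian [5] is weaker for most asymmetric channels.

For a channel of positive dispersion, the optimal exponent at a rate $\Delta$ below capacity is of order $\Delta^2$. At a fixed error probability, $O(\sqrt n)$ nats are lost [6]. The $\sqrt n$ law also holds for multiple access channels [7], and its constant was recently determined on parts of the capacity boundary of Gaussian multiple access and broadcast channels [8], [9].

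Much less is known once a node must forward what it hears. Cover and El Gamal [10] found the capacity of the degraded relay channel, and its strong converse is proved in [11]. Tan [12] derived achievable exponents for block Markov schemes, and a cut-set upper bound modeled on Haroutunian's. Fong and Tan [13] bounded the second-order term of the Gaussian degraded relay channel under expected power constraints.

Exact relay exponents have been found at the opposite end of the rate axis. Huleihel, Polyanskiy, and Shayevitz [14] studied the relaying of one bit. Ling and Scarlett [15], [16] showed that two identical hops have the same exponent as one hop, both for one bit and in the zero-rate limit. We know of no nondegenerate relay channel whose reliability function has been determined at a positive rate below capacity.

This article asks whether the SPB describes relay channels at high rates. The answer depends on which cut limits the capacity. The bound is exact if only the cut at the destination does. If both cuts do, even the quadratic law can be false.

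### A. The Notation

All alphabets are finite and all logarithms are natural. For a channel $W$ and an input distribution $P$, we write $W(x)$ for a row, $PW$ for the output distribution, and $I(P,W)$ for the mutual information. The relative entropy is $D(\cdot\Vert\cdot)$ and the $\ell_1$ norm is $\Vert\cdot\Vert$.

The letters $c$ and $K$ denote positive constants that depend on the channel and may change between occurrences. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

### B. The Channel Model and the Coding Problem

**Definition 1.** A *relay channel* is a transition probability $W(y,z|x,u)$, used memorylessly. Here $x$ is the source input, $u$ the relay input, $z$ the relay observation, and $y$ the destination observation.

A *code* of length $n$ with $M$ messages consists of codewords $x^n(m)$, relay maps $u_i=u_i(z^{i-1})$, and a decoder acting on $y^n$. The message $\mathsf M$ is uniform.

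Let $P_e(n,R)$ be the least average error probability of a code with $M\ge e^{nR}$. Let $M(n,\varepsilon)$ be the largest $M$ for which error probability at most $\varepsilon$ is attainable. The lower and upper limits of $-\frac1n\ln P_e(n,R)$ are denoted by $\underline E(R)$ and $\overline E(R)$. Randomization does not change these quantities, because the random choices can be fixed at their best values.

**Definition 2.** The *cooperative channel* is $W_D(y|x,u)=\sum_zW(y,z|x,u)$. The relay channel has *no self-interference* if $\sum_yW(y,z|x,u)=W_1(z|x)$ for a channel $W_1$.

**Definition 3.** An *orthogonal degraded relay channel* has $y=(y',y'')$ and
$$W(y,z|x,u)=W_1(z|x)\,W_2(y'|z)\,W_3(y''|u).$$
It is a *cascade* if $y'$ takes only one value. It is a degraded primitive relay channel if $W_3$ is noiseless.

For such a channel, let $W_{12}$ be the composition of $W_1$ and $W_2$, let $C_r$ be the capacity of $W_3$, and put
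$$f(P)=I(P,W_1),\qquad g(P)=I(P,W_{12})+C_r .$$
The capacity is $C=\max_P\min\{f(P),g(P)\}$ by [10].

### C. Overview and Main Contributions

In §II we deduce an SPB for every relay channel from [1].

In §III we prove Theorem 1: this SPB is the exact reliability function near capacity when the relay link has slack. Degradedness is not assumed.

In §IV we treat orthogonal degraded channels whose relay link is a bottleneck. Theorem 2 determines the reliability function near capacity up to constant factors. Theorem 3 does the same for the second-order term at every fixed error probability. The main new ingredient is the converse in Lemma 11.

For a cascade of two channels with positive entries and positive capacities, the results read as follows.

| Second hop compared with the first | Reliability function at $C-\Delta$, for small $\Delta$ |
|---|---|
| Smaller capacity | Equals the sphere packing exponent of the second hop |
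| Equal capacity | Of order $\Delta^3$ |
| Larger capacity | Of order $\Delta^2$, but below the cut-set bound if the difference is small |

## II. General Preliminaries

### A. The Sphere Packing Exponent

Gallager's function is
$$E_0(\rho,P,W)=-\ln\sum_y\Big(\sum_xP(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}.$$
It is concave in $\rho$, vanishes at $\rho=0$, and has slope $I(P,W)$ there [3].

The Rényi capacity of order $\alpha=\frac1{1+\rho}$ is $C_{\alpha,W}=\max_PE_0(\rho,P,W)/\rho$, and $C_{1,W}$ is the capacity. It is continuous and nondecreasing in $\alpha$ on $(0,1]$ [1]. The sphere packing exponent is
$$E_{sp}(R,W)=\sup_{\alpha\in(0,1)}\tfrac{1-\alpha}{\alpha}(C_{\alpha,W}-R).$$

**Lemma 1** ([1, Thm. 2]). *Let $0<\alpha_0<\alpha_1<1$. Consider codes with feedback on $n$ uses of a discrete channel $W$, with rates satisfying $C_{\alpha_0,W}+n^{-1/4}\ln n\le R_n\le C_{\alpha_1,W}$. For all large $n$, their error probability is at least*
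$$\exp\big(-n[E_{sp}(R_n,W)+\alpha_0^{-1}n^{-1/4}\ln n]\big).$$

**Lemma 2.** *For any relay channel, $\overline E(R)\le E_{sp}(R,W_D)$ whenever $C_{\alpha,W_D}<R<C_{1,W_D}$ for some $\alpha\in(0,1)$.*

*Proof.* An encoder for $W_D$ with feedback can imitate the source and the relay together. After sending $(x_i,u_i)$ and seeing $y_i$, it draws $z_i$ from the conditional law of $z$ given $(x_i,u_i,y_i)$. Fix its randomness at the best value, keep the best $\lceil e^{nR}\rceil$ messages, and apply Lemma 1. ∎

### B. Standard Inequalities

Besides the inequalities of Fano and Pinsker, we use two others.

- The Donsker–Varadhan inequality: $\mathbf E_\mu[F]\le D(\mu\Vert\nu)+\ln\mathbf E_\nu[e^F]$.
- Marton's inequality [17]: if $\nu$ is a product measure on sequences of length $n$, then $\mu$ and $\nu$ have a coupling with expected Hamming distance at most $\sqrt{nD(\mu\Vert\nu)/2}$.

**Lemma 3.** *For each channel $W$ there is a $c>0$ such that the following holds for all $P$, $\ell$, and $\gamma>0$. Send an i.i.d. word $X^\ell\sim P^{\otimes\ell}$ over $W$, and let $\imath=\sum_i\ln\frac{W(Y_i|X_i)}{PW(Y_i)}$.*

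*(a) $\Pr[\imath\le\ell I(P,W)-\gamma]\le e^{-c\gamma^2/\ell}$.*

*(b) Take at most $e^{\ell I(P,W)-2\gamma}$ further words, each with law $P^{\otimes\ell}$ and independent of $(X^\ell,Y^\ell)$. The probability that one of them is at least as likely as $X^\ell$ is at most $e^{-c\gamma^2/\ell}+e^{-\gamma}$.*

*Proof.* Each term of $\imath$ lies between $\ln w$ and $-\ln P(X_i)$, where $w$ is the least positive entry of $W$. Its second moment is therefore bounded uniformly in $P$. For $V\ge0$ and $t>0$ we have $\mathbf E[e^{-t(V-\mathbf EV)}]\le e^{t^2\mathbf E[V^2]/2}$, so (a) is a Chernoff bound. An independent word has information density at least $\ell I(P,W)-\gamma$ with probability at most $e^{\gamma-\ell I(P,W)}$. This and (a) give (b). ∎

## III. The SPB for Relay Channels with Slack

In this section $C=C_{1,W_D}$.

**Assumption 1.** The channel has no self-interference, and the following hold.

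(i) $C_{\alpha,W_D}<C$ for all $\alpha\in(0,1)$.

(ii) There are $\sigma,\rho_0>0$ such that, for each $\rho\in(0,\rho_0]$, some maximizer $P$ of $E_0(\rho,\cdot,W_D)$ satisfies $I(X;Z|U)\ge C+2\sigma$.

**Theorem 1.** *Under Assumption 1, there is an $R_0<C$ such that*
$$\underline E(R)=\overline E(R)=E_{sp}(R,W_D)\qquad\forall R\in(R_0,C).$$

Condition (i) fails only if some capacity-achieving input has a constant information density. In particular, it holds if $W_D$ has positive entries and $C>0$.

Condition (ii) holds if $I(X;Z|U)>C$ for every capacity-achieving input of $W_D$. Indeed, $E_0(\rho,P,W_D)/\rho$ converges uniformly to $I(P,W_D)$ by Dini's theorem, so the maximizers accumulate only at such inputs. Condition (ii) also holds for every cascade with $C_{1,W_1}>C_r$, as one sees by taking $X$ and $U$ independent.

A relay that waits until it is sure of its decisions wastes a positive fraction of the block. We instead let it forward tentative decisions and revise them later. This uses random tree codes, as in anytime communication [18], with the superposition structure of [10].

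### A. The Tree Code and the Errors of the Relay

Fix $R\in(0,C)$ and $\rho\in(0,\rho_0]$. Let $P$ be as in (ii), and put $R'=C+\sigma$.

Use $B$ blocks of length $\ell=\lfloor n/B\rfloor$. The message consists of $B'$ segments, each taking $N=\lceil e^{\ell R'}\rceil$ values, where $B'$ is least with $N^{B'}\ge e^{nR}$. Since $R<R'$, we have $B'<B$ if $B$ and $n$ are large. Let $m^b$ denote the first $\min\{b,B'\}$ segments.

For each block $b$, draw independent words $u_b(m^{b-1})\sim P_U^{\otimes\ell}$. Then draw conditionally independent words $x_b(m^b)\sim P_{X|U}^{\otimes\ell}(\cdot|u_b(m^{b-1}))$. In block $b$ the source sends $x_b(m^b)$. The relay sends $u_b(\hat m^{b-1})$, where $\hat m^{b-1}$ is its maximum likelihood estimate based on the first $b-1$ blocks.

Fix the transmitted message $m$. For $j\le k$, let $\mathcal E_{[j,k]}$ be the event that some message first differing from $m$ in segment $j$ is at least as likely as $m$, given the relay's observations in blocks $j,\dots,k$. This event involves only the words and observations of those blocks.

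**Lemma 4.** *There is an $e_*>0$, independent of $\rho$, $R$, and $B$, such that*
$$\Pr[\mathcal E_{[j,k]}]\le(2e^{-\ell e_*})^{k-j+1}.$$

*Proof.* For $\rho'\in(0,1]$, let $e(\rho',P)$ be the smaller of
$$-\ln\sum_uP_U(u)e^{-E_0(\rho',P_{X|U=u},W_1)}\qquad\text{and}\qquad E_0(\rho',P_X,W_1).$$
There are at most $N^{k-j+1}$ competing prefixes. Each shares the word $u_j$ with $m$, and has words independent of those of $m$ in later blocks. Gallager's argument [3] gives
$$\Pr[\mathcal E_{[j,k]}]\le\big(N^{\rho'}e^{-\ell e(\rho',P)}\big)^{k-j+1}.$$

Both functions defining $e(\rho',P)$ are concave in $\rho'$ and vanish at zero. Their slopes there are $I(X;Z|U)$ and $I(X;Z)\ge I(X;Z|U)$. Hence $e(\rho',P)/\rho'$ increases to $I(X;Z|U)$ as $\rho'\downarrow0$, uniformly in $P$ by Dini's theorem. Choose $\rho'$ so that $e(\rho',P)/\rho'\ge R'+\sigma/2$ whenever $I(X;Z|U)\ge C+2\sigma$. Then $e_*=\rho'\sigma/2$ works. ∎

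### B. Decoding with a Truncated Metric

**Lemma 5.** *If $0<\rho\le\rho_*:=\min\{1,\rho_0,e_*/(6C)\}$, then $\underline E(R)\ge\rho\,(C_{1/(1+\rho),W_D}-R)$.*

*Proof.* Put $\alpha=\frac1{1+\rho}$ and $E_0=\rho C_{\alpha,W_D}$, so that $E_0\le\rho C$. For a pair of words $w=(x,u)$, define
$$\psi(w,y)=\frac{W_D^{\otimes\ell}(y|w)^\alpha}{\mathbf E_{w'\sim P^{\otimes\ell}}[W_D^{\otimes\ell}(y|w')^\alpha]},\qquad q(w,y)=\min\{\max\{\psi(w,y),1\},e^{\ell C}\},$$
with $\psi=0$ if the denominator vanishes. The destination maximizes $\prod_bq(w_b(\tilde m),Y_b)$ over $\tilde m$, where $w_b(\tilde m)=(x_b(\tilde m^b),u_b(\tilde m^{b-1}))$.

For $w\sim P^{\otimes\ell}$, any fixed $y$, and $Y^*$ the output of $W_D^{\otimes\ell}$ with input $w$,
$$\mathbf E[q(w,y)]\le2,\qquad \mathbf E[q(w,Y^*)^{-\rho}]\le e^{-\ell E_0}+e^{-\rho\ell C}\le2e^{-\ell E_0}.\tag{1}$$

In each block, generate $Z_b$ from $x_b(m^b)$. Then generate an ideal output $Y_b^*$ as if the relay had sent $u_b(m^{b-1})$. Set $Y_b=Y_b^*$ if the relay's estimate is correct, and otherwise draw $Y_b$ using the actual relay input. This has the correct law because there is no self-interference. The words of block $b$, together with $Z_b$ and $Y_b^*$, are independent across $b$.

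Let $\mathcal B$ be the set of blocks in which the relay's estimate is wrong. For each $b\in\mathcal B$, some event $\mathcal E_{[j,b-1]}$ occurs. The corresponding intervals cover at least $|\mathcal B|$ blocks. Pass to a minimal subcover, and take either its odd-numbered or its even-numbered members. This gives disjoint intervals whose union $\mathcal I$ satisfies $|\mathcal B|\le2|\mathcal I|$.

Suppose the destination outputs a message first differing from $m$ in segment $j$. Let $\mathcal G=\{j+1,\dots,B\}\setminus(\mathcal B\cup\mathcal I)$. At most $3|\mathcal I|+1$ of the blocks $j,\dots,B$ lie outside $\mathcal G$, and $1\le q\le e^{\ell C}$. Hence some $\tilde m$ first differing from $m$ in segment $j$ satisfies
$$\prod_{b\in\mathcal G}q(w_b(\tilde m),Y_b^*)\ge e^{-(3|\mathcal I|+1)\ell C}\prod_{b\in\mathcal G}q(w_b(m),Y_b^*).\tag{2}$$

Now fix $j$, $\mathcal B$, and the disjoint intervals. The number of choices depends only on $B$. The event (2) and the events attached to the intervals involve disjoint sets of blocks, so they are independent. By Lemma 4, the latter events all occur with probability at most $2^Be^{-|\mathcal I|\ell e_*}$.

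There are at most $Ne^{nR-(j-1)\ell R'}$ competitors $\tilde m$. Markov's inequality, the bound $\min\{1,t\}\le t^\rho$, and (1) show that (2) has probability at most
$$4^B\big[Ne^{nR-(j-1)\ell R'+(3|\mathcal I|+1)\ell C}\big]^\rho e^{-(B-j-3|\mathcal I|)\ell E_0}.$$
Since $E_0\le\rho C\le\rho R'$, this is at most
$$2\cdot4^B\exp\big(\rho nR-B\ell E_0+3\rho\ell R'+6\rho C\ell|\mathcal I|\big).$$
The last term in the exponent is cancelled by $|\mathcal I|\ell e_*$, because $6\rho C\le e_*$. Thus $\underline E(R)\ge E_0-\rho R-3\rho R'/B$. Let $B\to\infty$. ∎

*Proof of Theorem 1.* Let $\alpha_*=1/(1+\rho_*)$ and $R_0=C_{\alpha_*,W_D}$. Then $R_0<C$ by (i). For $R>R_0$, the orders $\alpha<\alpha_*$ give negative values in the definition of $E_{sp}(R,W_D)$ and can be omitted. Lemmas 2 and 5 now give matching bounds. ∎

## IV. Reliability When the Relay Link Is a Bottleneck

In this section the channel is orthogonal degraded, and $C=\max_P\min\{f(P),g(P)\}$. We merge identical rows of $W_1$ and delete its unreachable outputs. Neither step changes the coding problem.

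**Assumption 2.** We have $C>0$ and $C_r>0$, and the following hold.

(i) Some output $z_0$ satisfies $w_0:=\min_xW_1(z_0|x)>0$, and all entries of $W_2$ are positive.

(ii) There is a $\lambda\in(0,1]$ such that $\lambda f(P)+(1-\lambda)g(P)\le C$ for all $P$.

Condition (i) allows any cascade whose first hop is a noisy binary symmetric, erasure, or Z channel. By the minimax theorem, the inequality in (ii) always holds for some $\lambda\in[0,1]$. So (ii) can fail only if $C=\max_Pg(P)$, that is, only if the cut at the destination alone determines the capacity.

Define the closed convex set
$$\mathcal K=\{(a,b)\in\mathbb R^2:\ a\le f(P)\text{ and }b\le g(P)\text{ for some }P\}.$$
For $\Delta\in[0,C]$ and $r=C-\Delta$, put
$$\mathcal H(\Delta)=\{h\in\mathbb R^2:\ (r,r)\pm h\in\mathcal K\},\qquad\beta(\Delta)=\max_{h\in\mathcal H(\Delta)}(h_1-h_2).$$
The set $\mathcal H(\Delta)$ is compact, convex, and symmetric.

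We call $\beta$ the *backlog function*. Suppose the two cuts operate at rates $(r,r)+h$ during the first half of the transmission and $(r,r)-h$ during the second. The relay then runs ahead of the destination by $n(h_1-h_2)/2$ nats at the midpoint.

**Theorem 2.** *Under Assumption 2, there are $c,K,\Delta_0>0$ such that*
$$c\,\Delta^2\beta(\Delta)\le\underline E(C-\Delta)\le\overline E(C-\Delta)\le K\Delta^2\beta(\Delta)\qquad\forall\Delta\in(0,\Delta_0].$$

**Theorem 3.** *Suppose Assumption 2 holds and $\beta(\Delta)\asymp\Delta^\theta$ as $\Delta\downarrow0$, for some $\theta\in(0,1]$. Then for every $\varepsilon\in(0,1)$, as $n\to\infty$,*
$$nC-\ln M(n,\varepsilon)\asymp n\Big(\frac{\ln n}{n}\Big)^{\frac1{2+\theta}}.$$

In §IV-A we study $\beta$ and show that $\theta=1$ and $\theta=\frac12$ both occur. In §IV-B we construct codes. The converse occupies §IV-C and §IV-D, and both theorems are proved in §IV-E.

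### A. The Backlog Function

Let $P^*$ maximize $\min\{f,g\}$. Then $P^*$ also maximizes $\lambda f+(1-\lambda)g$, whose maximum is $C$. Put $Q=P^*W_1$ and $Q'=P^*W_{12}$. Differentiating toward each point mass gives
$$\lambda D(W_1(x)\Vert Q)+(1-\lambda)\big[D(W_{12}(x)\Vert Q')+C_r\big]\le C\qquad\forall x.\tag{3}$$
In particular, $Q$ has full support and $D(W_1(x)\Vert Q)\le C/\lambda$.

**Lemma 6.** *Let $r=C-\Delta$.*

*(a) The function $\beta$ is concave and nondecreasing, and $\beta(\Delta)\ge2\Delta$. Hence $\beta(k\Delta)\le k\beta(\Delta)$ for $k\ge1$.*

*(b) Every $h\in\mathcal H(\Delta)$ satisfies $|h_1|,|h_2|\le2\beta(\Delta)$.*

*(c) Suppose $p_1,\dots,p_n\in\mathcal K$ have average at least $(r,r)$ in both coordinates. Then $\frac1n\sum_{i\in S}(p_i-(r,r))\in\mathcal H(\Delta)$ for every $S\subset\{1,\dots,n\}$.*

*Proof.* (a) The set $\mathcal K$ is convex and downward closed, and $(\Delta,-\Delta)\in\mathcal H(\Delta)$.

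(b) Assumption 2(ii) gives $|\lambda h_1+(1-\lambda)h_2|\le\Delta$. Also $|h_1-h_2|\le\beta(\Delta)$.

(c) Call the vector $h$. The point $(r,r)+h$ is an average of points of $\mathcal K$. The point $(r,r)-h$ is dominated by $(r,r)+\frac1n\sum_{i\notin S}(p_i-(r,r))$, which is also such an average. ∎

**Lemma 7.** *(a) For a cascade with $C_r\ge C_{1,W_1}$, one can take $\lambda=1$, and $\beta(\Delta)=C_r-C+2\Delta$.*

*(b) Suppose that $\lambda\in(0,1)$, that the rows of $W_1$ are linearly independent, and that $D(W_1(x)\Vert Q)-D(W_{12}(x)\Vert Q')$ is not constant on the support of $P^*$. Then $\beta(\Delta)\asymp\sqrt\Delta$.*

*Proof.* In (a), $\mathcal K=(-\infty,C]\times(-\infty,C_r]$, and the claim follows.

In (b), $f(P^*)=g(P^*)=C$, and $f$ and $g$ are smooth near $P^*$. By (3), Pinsker's inequality, and linear independence,
$$\lambda f(P)+(1-\lambda)g(P)\le C-\lambda D(PW_1\Vert Q)\le C-c\Vert P-P^*\Vert^2.$$
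Let $h\in\mathcal H(\Delta)$, and let $P$ satisfy $(r,r)+h\le(f(P),g(P))$. The $\lambda$-weighted sum of the left side is at least $C-2\Delta$. Hence $\Vert P-P^*\Vert\le K\sqrt\Delta$, and the two sides differ by at most $K\Delta$. This gives $\beta(\Delta)\le K\sqrt\Delta$.

Conversely, the last hypothesis gives a direction $v$ within the support of $P^*$ along which the derivatives $f'$ and $g'$ differ. We have
$$(f,g)(P^*\pm tv)=(C,C)\pm t(f',g')+O(t^2).$$
Thus $t(f',g')\in\mathcal H(\Delta)$ for $t=c\sqrt\Delta$. ∎

Case (b) is not exceptional. Let the input be binary, and suppose Assumption 2(i) holds. Suppose also that $W_1$ and $W_{12}$ have positive capacities, attained at different inputs. For any $P^*$ strictly between these two inputs, set $C_r=I(P^*,W_1)-I(P^*,W_{12})$, which is positive.

The derivatives of $f$ and $g$ at $P^*$ have opposite signs, so Assumption 2(ii) and the hypotheses of (b) hold. These values of $C_r$ fill an open interval. The exponent $5/2$ therefore holds on an open set of orthogonal degraded channels.

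### B. A Non-asymptotic Achievability Bound

**Lemma 8.** *For all small $\Delta$ and all $n$,*
$$P_e(n,C-K\Delta)\le\frac K\Delta\,e^{-cn\Delta^2\beta(\Delta)}.$$

*Proof.* We use decode-and-forward [10] with blocks that first grow and then shrink geometrically. Write $\beta=\beta(\Delta)$, $r=C-\Delta$, and $\mu=n\Delta^2\beta$. We may assume that $\mu$ exceeds a large constant, since the bound is otherwise trivial.

Scale a maximizer in the definition of $\beta$ by a fixed factor. This gives $h\in\mathcal H(\Delta)$ with $h_1-h_2\asymp\beta$, $h_1-h_2\le C_r$, and $|h_1|\le C/4$. Put $q=1+(h_1-h_2)/C_r\in(1,2]$.

Let $\Gamma_L=\sum_{k=0}^{2L}q^{\min\{k,2L-k\}}$, and take the least $L$ with $\Gamma_L\ge1/\Delta$. Then $2L+1\le\Gamma_L\le4/\Delta$. Define
$$\ell_k=nq^{\min\{k,2L-k\}}/\Gamma_L,\qquad0\le k\le2L.$$
These numbers sum to $n$, and $n\Delta/4\le\ell_0\le n\Delta$. Block $k$ has $\lfloor\ell_k\rfloor$ channel uses.

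Let $(a_k,b_k)$ equal $(r,r)+h$ for $k<L$, and $(r,r)-h/q$ for $L\le k<2L$. Choose $P_k$ with $a_k\le f(P_k)$ and $b_k\le g(P_k)$. Direct substitution gives
$$\ell_k(a_k-b_k+C_r)=\ell_{k+1}C_r,\qquad\sum_{k<2L}\ell_ka_k=r(n-\ell_0).\tag{4}$$

Put $\gamma_k=\sqrt{\mu\ell_k}$. Since $\mu/\ell_k\le4\Delta\beta$, we have $\mu\le\gamma_k$, and $\gamma_k/\ell_k$ is uniformly small.

In block $k<2L$, the source sends one of $\lfloor e^{\ell_ka_k-5\gamma_k}\rfloor$ random words drawn from $P_k$. These words are divided evenly among $\lfloor e^{\ell_{k+1}C_r-2\gamma_k}\rfloor$ bins. The relay decodes the word and sends its bin over $W_3$ in block $k+1$. By (4), a bin contains either at most one word or at most $e^{\ell_kI(P_k,W_{12})-2\gamma_k}$ words. The destination identifies the word within the bin from the $Y'$ outputs of block $k$.

By Lemma 3, each of the three decoding steps fails with probability at most $2e^{-c\mu}$. Rounding the lengths changes each margin by $O(1)$, which is absorbed because $\gamma_k\ge\mu$. The total error probability is at most $(K/\Delta)e^{-c\mu}$.

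Finally, $\ell_L\le\ell_0+n(q-1)\le Kn\beta$. Summing the geometric series gives
$$\sum_k\gamma_k\le K\sqrt{\mu\ell_L}/\beta\le Kn\Delta.$$
By (4), the rate is at least $C-K\Delta$. ∎

### C. Nearly Tight Cuts Force the Relay to Decode

We use auxiliary channels that differ from $W$ only in a window $\mathcal J=\{s+1,\dots,t\}$.

**Definition 4.** A *burst of strength $\delta$* on $\mathcal J$ acts as follows. Let $Z_i^\circ$ be the outputs of $W_1$. Form $\mathcal A\subset\mathcal J$ by including each index independently with probability $\delta$. Set $Z_i=z_0$ for $i\in\mathcal A$, and $Z_i=Z_i^\circ$ otherwise. Both the relay and $W_2$ act on $Z_i$.

Inside the window, $W_1$ is thus replaced by $V(z|x)=(1-\delta)W_1(z|x)+\delta\mathbf 1\{z=z_0\}$. The true channel is the case $\delta=0$.

Fix $\eta\in(0,\frac12]$. We write $\xi=K_\eta\sqrt n\ln n$, where $K_\eta$ is large enough for the next two lemmas.

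**Lemma 9.** *Let $\mathbb P$ be the law of a code under a burst with $\delta\le\frac12$. Let $\tilde{\mathbb P}\le\mathbb P/\eta$ be a probability measure under which decoding is almost surely correct. Let $P_i$ be the law of $X_i$ under $\tilde{\mathbb P}$, and put*
$$a_i=f(P_i),\qquad b_i=g(P_i),\qquad G_k=\sum_{i\le k}a_i+\sum_{i>k}b_i-\ln M.$$

*(a) $G_0\ge-\xi$ and $G_n\ge\delta\sum_{i\in\mathcal J}a_i-\xi$.*

*(b) There are functions $\hat X_i$ of $(Z^t,Y^t)$ such that*
$$\sum_{i\in\mathcal J}\tilde{\mathbb P}[\hat X_i\ne X_i]\le K_0(G_s+G_t+\xi),$$
*where $K_0$ depends only on $W_1$ and $W_2$.*

*Proof.* All information quantities are computed under $\tilde{\mathbb P}$. Let $T_i=(Z_i,Y_i)$. The history $(\mathsf M,T^{i-1})$ determines $X_i$ and $U_i$.

Let $T_i^*=(Z_i^*,Y_i^*)$ be drawn, given this history, from the transition probability used by $\mathbb P$. Couple it maximally with $T_i$. Since $D(\tilde{\mathbb P}\Vert\mathbb P)\le\ln(1/\eta)$, the chain rule and Pinsker's inequality give
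$$\sum_i\Pr[T_i\ne T_i^*]\le\sqrt{n\ln(1/\eta)/2}.$$
Consider the entropy of any part of $T_i$ given any part of the history. By Fano's inequality and concavity, replacing $T_i$ with $T_i^*$ changes these entropies by amounts whose absolute values sum over $i$ to $O(\sqrt n\ln n)$. We write $\approx$ and $\lesssim$ for relations that hold up to such errors.

Convexity of mutual information in the channel gives
$$I(\mathsf M;T_i|T^{i-1})\lesssim I(X_i;Z_i^*)\le(1-\delta\mathbf 1\{i\in\mathcal J\})\,a_i.\tag{5}$$
For $i>k$, define
$$\nu_i^k=H(Y_i|\mathsf M,Y^{i-1},Z^k)-H(Y_i^*|X_i,U_i).$$
Then $0\lesssim\nu_i^k$, and
$$I(\mathsf M;Y_i|Y^{i-1},Z^k)\lesssim I(X_i,U_i;Y_i^*)-\nu_i^k\le b_i-\nu_i^k.\tag{6}$$

Decoding is correct, so $I(\mathsf M;Z^k,Y^n)=H(\mathsf M)\ge\ln M-\ln(1/\eta)$. Expand the left side by the chain rule, using (5) for $i\le k$ and (6) for $i>k$. The choices $k=0$ and $k=n$ give (a). The choice $k=s$ gives
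$$\sum_{i\in\mathcal J}\nu_i^s\le G_s+O(\sqrt n\ln n).\tag{7}$$

By (6), $I(\mathsf M;Y^t,Z^s)\ge H(\mathsf M)-\sum_{i>t}b_i-O(\sqrt n\ln n)$. Together with (5), this gives
$$I(\mathsf M;Z_{\mathcal J}|Y^t,Z^s)=I(\mathsf M;T^t)-I(\mathsf M;Y^t,Z^s)\le G_t+O(\sqrt n\ln n).\tag{8}$$

For $i\in\mathcal J$, let $F_i$ be the conditional law of $Z_i$ given $(\mathsf M,Y^t,Z^{i-1})$. Let $\bar F_i$ be its conditional law given $(Y^t,Z^{i-1})$. The left side of (8) equals $\sum_{i\in\mathcal J}\tilde{\mathbf E}D(F_i\Vert\bar F_i)$.

Let $\Pi(z|x,y')$ be the probability distribution proportional to $V(z|x)W_2(y'|z)$. Its logarithm is bounded on its support, uniformly in $\delta$. Hence
$$\tilde{\mathbf E}[-\ln\Pi(Z_i|X_i,Y_i')]\approx H(Z_i^*|X_i,U_i,Y_i^*).$$
On the other hand,
$$\begin{aligned}H(Z_{\mathcal J}|\mathsf M,Y^t,Z^s)&=\sum_{i\in\mathcal J}\big[H(T_i|\mathsf M,T^{i-1})-H(Y_i|\mathsf M,Y^{i-1},Z^s)\big]\\&=\sum_{i\in\mathcal J}\big[H(Z_i^*|X_i,U_i,Y_i^*)-\nu_i^s\big]+O(\sqrt n\ln n).\end{aligned}$$
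Subtracting and using (7), we obtain
$$\sum_{i\in\mathcal J}\tilde{\mathbf E}D\big(F_i\Vert\Pi(\cdot|X_i,Y_i')\big)\le G_s+O(\sqrt n\ln n).\tag{9}$$

Since $W_2$ is positive, $\Pi(\cdot|x,y')$ determines the row $V(x)$, and these rows are distinct. By compactness, there is a $\kappa>0$ with $\Vert\Pi(\cdot|x,y')-\Pi(\cdot|\tilde x,y')\Vert\ge2\kappa$ for all $x\ne\tilde x$, all $y'$, and all $\delta\le\frac12$.

Let $\hat X_i$ minimize $\Vert\bar F_i-\Pi(\cdot|x,Y_i')\Vert$ over $x$, and define it arbitrarily off the support of $\tilde{\mathbb P}$. If $\hat X_i\ne X_i$, then Pinsker's inequality gives
$$\kappa^2\le\Vert\bar F_i-\Pi(\cdot|X_i,Y_i')\Vert^2\le4D(F_i\Vert\bar F_i)+4D\big(F_i\Vert\Pi(\cdot|X_i,Y_i')\big).$$
Now (8) and (9) give (b) with $K_0=4/\kappa^2$. ∎

### D. The Auxiliary Channel Method with Bursts

The next lemma is a relay version of a result of Polyanskiy and Verdú [19] on the outputs of good codes.

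**Lemma 10.** *Suppose a code decodes every message correctly with probability at least $\eta$ on the true channel. Then the law of $Z^n$ satisfies*
$$\lambda D(P_{Z^n}\Vert Q^{\otimes n})\le nC-\ln M+\xi.$$

*Proof.* Form $\tilde{\mathbb P}$ by keeping $\mathsf M$ uniform and conditioning on correct decoding given $\mathsf M$. Lemma 9(a) gives
$$\ln M\le\sum_i\big(\mathbf ED(W_{12}(X_i)\Vert Q')+C_r\big)+O(\sqrt n\ln n).\tag{10}$$

Under $\mathbb P$, the variables $\mathsf M$, $Z^n$, $Y^n$ form a Markov chain. Hence, under $\tilde{\mathbb P}$,
$$H(\mathsf M|Z^n)=I(\mathsf M;Y^n|Z^n)\le D(\tilde{\mathbb P}\Vert\mathbb P)\le\ln(1/\eta).$$
Given $\mathsf M$, the law of $Z^n$ under $\mathbb P$ is a product measure. By Marton's inequality, its versions under $\mathbb P$ and $\tilde{\mathbb P}$ can be coupled at expected Hamming distance $O(\sqrt n)$. Fano's inequality, applied letter by letter, then gives $H(\mathsf M|Z^n)=O(\sqrt n\ln n)$ under $\mathbb P$.

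Consequently,
$$D(P_{Z^n}\Vert Q^{\otimes n})\le\sum_i\mathbf ED(W_1(X_i)\Vert Q)-\ln M+O(\sqrt n\ln n).$$
Multiply by $\lambda$, and use (3) and (10). ∎

Lemma 9 says that a successful relay can reconstruct nearly all source symbols in a long window. Under a burst, it could then predict the overwritten outputs. Lemma 10 says that those outputs are almost unpredictable. The next lemma makes this conflict precise.

**Lemma 11.** *There are constants $K_1,K_2$, depending only on $\eta,\lambda,C,W_1,W_2$, such that the following holds for all large $n$ and all small $\Delta\ge n^{-1/2}(\ln n)^2$. Put*
$$\delta=K_1\Delta,\qquad d=\min\{n,\lceil K_2n\beta(\Delta)\rceil\},\qquad N=\lfloor n/d\rfloor,$$
*and take $N$ disjoint windows of length $d$. Suppose a code with $M\ge e^{n(C-\Delta)}$ decodes every message correctly with probability at least $\eta$ on the true channel.*

*Then, with fewer than $\eta N$ exceptions, a burst of strength $\delta$ on any one of these windows makes the average probability of correct decoding less than $\eta$.*

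*Proof.* Write $\beta=\beta(\Delta)$, $r=C-2\Delta$, and $D_*=C/\lambda$. Set
$$K_1=\frac{64}{\lambda\eta^2C},\qquad K_2=\max\Big\{\frac{16}C,\ \frac{136K_0(D_*+1)}{w_0C}\Big\}.$$
We may assume that $\delta\le\frac12$, $r\ge3C/4$, and $\xi\le n\Delta$.

For a window $\mathcal J=\{s+1,\dots,t\}$, define on the true channel
$$D_{\mathcal J}=D(P_{Z^t}\Vert P_{Z^s}\otimes Q^{\otimes d}).$$
By the chain rule and Lemma 10, these numbers sum to at most $2n\Delta/\lambda$. Since $N\ge n/(2d)$, fewer than $\eta N$ windows violate
$$D_{\mathcal J}\le\frac{4d\Delta}{\lambda\eta}.\tag{11}$$

Fix a window satisfying (11), and let $\mathbb P$ be the law under the burst. Suppose that decoding is correct with probability at least $\eta$. Let $\tilde{\mathbb P}$ be $\mathbb P$ conditioned on correct decoding. We derive a contradiction.

*Step 1: the relay reconstructs the window.* Lemma 9(a) gives $\sum_ia_i\ge nr$ and $\sum_ib_i\ge nr$.

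If $d=n$, it even gives $(1-\delta)\sum_ia_i\ge nr$. Assumption 2(ii) then yields $C\ge r(1+\lambda\delta)$, which is false for our $K_1$. So $d\ge K_2n\beta$.

Apply Lemma 6 with $2\Delta$ in place of $\Delta$. Every partial sum of the $a_i-r$, or of the $b_i-r$, has absolute value at most $4n\beta$. Therefore
$$G_s,G_t\le8n\beta,\qquad\sum_{i\in\mathcal J}a_i\ge dr-4n\beta\ge dC/2.\tag{12}$$
Since $\xi\le n\beta$, Lemma 9(b) gives
$$\sum_{i\in\mathcal J}\tilde{\mathbb P}[\hat X_i\ne X_i]\le17K_0d/K_2.\tag{13}$$

*Step 2: the overwritten outputs are predictable.* Define
$$\Xi=\prod_{i\in\mathcal A}\frac{Q(Z_i^\circ)+W_1(Z_i^\circ|\hat X_i)}{2Q(Z_i^\circ)}.$$
Given $(\mathsf M,T^n,\mathcal A)$, the outputs $Z_i^\circ$ with $i\in\mathcal A$ have laws $W_1(X_i)$. This also holds under $\tilde{\mathbb P}$, since correct decoding is determined by $(\mathsf M,T^n)$.

Each factor of $\Xi$ is at least $\frac12$. If $\hat X_i=X_i$, the arithmetic–geometric mean inequality shows that the logarithm of the factor has conditional mean at least $\frac12D(W_1(X_i)\Vert Q)$. Hence
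$$\tilde{\mathbf E}\ln\Xi\ge\tfrac12\tilde{\mathbf E}\sum_{i\in\mathcal A}D(W_1(X_i)\Vert Q)-(D_*+1)\,\tilde{\mathbf E}\sum_{i\in\mathcal A}\mathbf 1\{\hat X_i\ne X_i\}.$$

Under $\mathbb P$, the set $\mathcal A$ is independent of $\mathsf M$. So the first sum differs from $\delta\sum_{i\in\mathcal J}D(W_1(X_i)\Vert Q)$ by a variable with second moment at most $\delta dD_*^2$. Also $\tilde{\mathbf E}D(W_1(X_i)\Vert Q)\ge a_i$. By (12) and $\tilde{\mathbb P}\le\mathbb P/\eta$, the first expectation is at least $\delta dC/2-D_*\sqrt{\delta d/\eta}$.

Given $(\mathsf M,T^n)$, an index $i\in\mathcal J$ belongs to $\mathcal A$ with probability
$$\frac{\delta\,\mathbf 1\{Z_i=z_0\}}{V(z_0|X_i)}\le\frac{\delta}{w_0}.$$
By (13), the second expectation is at most $17K_0\delta d/(w_0K_2)$. Our choice of $K_2$ gives
$$\tilde{\mathbf E}\ln\Xi\ge\delta dC/8-D_*\sqrt{\delta d/\eta}.\tag{14}$$

*Step 3: the overwritten outputs are not predictable.* Under $\mathbb P$, consider the joint law of $\mathcal A$, $Z^\circ_1,\dots,Z^\circ_t$, and $T^t$. Form a reference law by replacing the $Z_i^\circ$, $i\in\mathcal A$, with independent samples from $Q$.

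The variables $T^t$ are generated without using these outputs. Also, the sequence $Z^\circ$ has the same law as $Z$ on the true channel, since the source has no feedback. By the chain rule, the relative entropy between the two laws is at most $D_{\mathcal J}$.

Under the reference law, $\Xi$ has mean one. The Donsker–Varadhan inequality gives $\mathbf E\ln(1+\Xi)\le D_{\mathcal J}+\ln2$. Using (11), we obtain
$$\tilde{\mathbf E}\ln\Xi\le\frac{D_{\mathcal J}+\ln2}\eta\le\frac{\delta dC}{16}+\frac{\ln2}\eta.\tag{15}$$

Finally, $\delta d\ge2K_1K_2n\Delta^2\to\infty$. So (14) and (15) are incompatible for large $n$. ∎

### E. Proofs of Theorems 2 and 3

Let $\Lambda_{\mathcal J}=\prod_{i\in\mathcal J}V(Z_i|X_i)/W_1(Z_i|X_i)$ be the likelihood ratio of a burst relative to the true channel. On the true channel, given $\mathsf M$, the ratios of disjoint windows are independent with mean one. For the parameters of Lemma 11,
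$$\mathbf E[\Lambda_{\mathcal J}^2]\le(1+\delta^2/w_0)^d\le e^{K_3n\Delta^2\beta(\Delta)},\qquad K_3=2K_1^2K_2/w_0.\tag{16}$$

*Proof of Theorem 2.* The lower bound follows from Lemma 8, after rescaling $\Delta$ by Lemma 6(a).

For the upper bound, fix a small $\Delta$. Take a code with $M\ge e^{n(C-\Delta/2)}$ and error probability $P_e\le\frac14$. Its better half has maximal error probability at most $\frac12$ and average error probability at most $P_e$. For large $n$, this half has at least $e^{n(C-\Delta)}$ messages.

By Lemma 11 with $\eta=\frac12$, some burst raises the error probability of this subcode above $\frac12$. The Cauchy–Schwarz inequality gives $\frac14\le P_e\,\mathbf E[\Lambda_{\mathcal J}^2]$. By (16),
$$\overline E(C-\Delta/2)\le K_3\Delta^2\beta(\Delta).$$
Lemma 6(a) completes the proof. ∎

*Proof of Theorem 3.* Put $\Delta=\omega(\ln n/n)^{1/(2+\theta)}$ for a constant $\omega>0$. Then $n\Delta^2\beta(\Delta)\asymp\omega^{2+\theta}\ln n$. If $\omega$ is large, the bound of Lemma 8 tends to zero. This proves the upper bound on $nC-\ln M(n,\varepsilon)$.

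For the lower bound, suppose a code with $M\ge e^{n(C-\Delta/2)}$ has error probability at most $\varepsilon$. Put $\eta=(1-\varepsilon)/8$. At least a fraction $4\eta$ of the messages are decoded correctly with probability at least $4\eta$. Keep only these. For large $n$, Lemma 11 applies to the resulting subcode.

Apply the burst to a window chosen uniformly at random. The probability of correct decoding is then at most $2\eta$. The likelihood ratio of this mixture is $\bar\Lambda=\frac1N\sum_{\mathcal J}\Lambda_{\mathcal J}$. By (16) and conditional independence,
$$4\eta\le2\eta+\mathbf E|\bar\Lambda-1|\le2\eta+\big(e^{K_3n\Delta^2\beta(\Delta)}/N\big)^{1/2}.$$
Here $N\asymp1/\beta(\Delta)=n^{\theta/(2+\theta)-o(1)}$. If $\omega$ is small, the last term tends to zero, which is a contradiction. ∎

### F. Extensions and Comparisons

*Cut-set bounds.* At the input $P^*$, each cut taken alone supports an exponent of at least $c\Delta^2$. Bounds that treat the cuts separately, such as [12], therefore have the wrong order whenever $\beta(0)=0$.

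Their constant can be wrong even when $\beta(0)>0$. For a cascade with $C_r>C_{1,W_1}$, Lemma 7(a) and the proof of Theorem 2 give
$$\limsup_{\Delta\downarrow0}\overline E(C-\Delta)/\Delta^2\le K(C_r-C),$$
where $K$ depends only on $W_1$. This is below the cut-set value when $C_r-C$ is small.

*Longer chains.* Consider a chain of a fixed number of channels joined by causal relays. Suppose at least two links have the least capacity $C>0$, and the first of them has an output reachable from all inputs. Then Theorems 2 and 3 hold with $\beta(\Delta)=2\Delta$.

For the converse, give the message to the node feeding the first of these links. Let one relay simulate everything between the first two such links, and let the decoder simulate the rest. For achievability, decode and forward blocks of length $\lfloor n\Delta\rfloor$ at every hop, and apply Lemma 3.

*Feedback.* By Lemma 1, feedback does not improve the exponent of a single channel at high rates. In a cascade it can improve the exponent by an unbounded factor.

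**Lemma 12.** *Consider a cascade of two channels of equal capacity $C>0$. With noiseless feedback from the relay to the source, the exponent $c\Delta^2$ is achievable at rate $C-K\Delta$, for all small $\Delta$.*

*Proof.* Use slots of length $\ell=\lfloor n\Delta\rfloor$. The message consists of $J=\lfloor n/\ell\rfloor-3$ packets, each taking $\lfloor e^{\ell(C-2\Delta)}\rfloor$ values. All random words are drawn from capacity-achieving inputs.

On the first hop, use the stop-feedback code of [20]. Each packet has its own infinite random words. The source moves to the next packet once the information density of some word reaches $\ell(C-\Delta)$. By the maximal inequality for nonnegative supermartingales, a wrong word ever reaches this level with probability at most $e^{-\ell\Delta}$.

The letters sent and received form an i.i.d. sequence, and the overshoots are bounded. If packet $j$ is unfinished after slot $j+1$, then for large $n$ the total information density of the first $(j+1)\ell$ letters is at most $j\ell C$. By Lemma 3(a), this has probability at most $e^{-c\ell^2/n}$.

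In slot $j+2$, for $1\le j\le J+1$, the relay sends a random word indexed by the first $\min\{j,J\}$ packets. The destination uses maximum likelihood decoding. There are at most $e^{(J-j+1)\ell C}$ competitors first differing in packet $j$, and they have independent words in $J-j+2$ slots. Lemma 3(b), with $2\gamma=\ell C$, bounds the probability of such an error by $e^{-c\ell^2/n}+e^{-\ell C/2}$. A union bound over $j$ completes the proof. ∎

*Earlier techniques.* Block Markov coding with about $1/\Delta$ equal blocks attains the order $\Delta^3$, which is also the order of Forney's exponent for concatenated codes [21]. For equal-capacity cascades, our contribution is the converse. The order $\Delta^{5/2}$ needs the unequal blocks of Lemma 8 as well.

Several ideas in the converse have precedents.

- The auxiliary channel method is due to Haroutunian [22].
- Conditioning on correct decoding is the strong converse technique of Gu and Effros [23] and of Tyagi and Watanabe [24].
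- Charging the relay for the noise it forwards, as in (7), goes back to Zhang [25] and to Wu, Özgür, and Xie [26].
- Steps 2 and 3 of Lemma 11 are related to the observation that good codes provide almost no extrinsic information just beyond their threshold [27].

## V. Discussion

For a single channel, a typical error near capacity is caused by a noise excess of order $\Delta$ that lasts for the whole block. In the channels of §IV, the same excess need only last until the relay has used up its backlog, which takes a fraction of order $\beta(\Delta)$ of the block. This accounts for the exponent $\Delta^2\beta(\Delta)$. The logarithms in Theorem 3 appear because such a burst can occur in any of about $1/\beta(\Delta)$ windows.

Several questions remain open. Theorems 2 and 3 determine orders, but not the constants in front of them. Theorem 1 is exact, but the interval of rates it covers has not been optimized. Finally, §IV assumes orthogonal receiver components. Without that assumption, the source may cooperate coherently with the relay and thereby repeat information the relay has missed, so the order may be different.
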